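\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\dGC}{\mathsf{dGC}}
\newcommand{\rGC}{\overline{\mathsf{GC}}}
\newcommand{\oo}{\mathsf{or}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\bu}{\bullet}
\newcommand{\p}{\partial}
\newcommand{\lon}{\longrightarrow}
\newcommand{\sy}[1]{\langle #1\rangle}

\begin{document}

\title{Short proofs of three theorems on graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of the three main theorems of S.~Merkulov's paper {\em On interrelations between graph complexes}. The oriented and the targeted graph complexes are compared with the Kontsevich graph complex by one explicit map, which marks the targets of a graph and forgets the directions of its edges. The purely trivalent model and the short exact sequence for the sourced-targeted complex both follow from one computation with trees.
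\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{M.~Kontsevich's graph complex}
The complexes $\GC_d$, $d\in\Z$, go back to Maxim Kontsevich's work on deformation quantization \cite{Ko}. Their cohomology is known only in part; for example, Thomas Willwacher identified $H^0(\GC_2)$ with the Grothendieck--Teichm\"uller Lie algebra \cite{Wi1}. Applications often lead to complexes of {\em directed}\, graphs instead. Sergei Merkulov's paper \cite{Me} has three main theorems which compare such complexes with $\GC_d$. We reprove all three, keeping their numbering. The definitions are recalled in \S 2.

\subsection{The trivalent model}
The complex $\GC_d^{\mathsf T}$ of \cite{Me} is spanned by trivalent graphs with solid and dotted edges, modulo an IHX-type relation. Its differential makes a solid edge dotted.

\smallskip
{\bf Main Theorem 1.} {\em For every $d\in\Z$ one has $H^\bu(\GC_d^{\mathsf T})\simeq H^\bu(\GC_d)$.}

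\subsection{Oriented and targeted graphs}
The directed graph complex $\dGC_{d+1}$ has subcomplexes $\GC^\oo_{d+1}$, $\GC^{\mathsf t}_{d+1}$ and $\GC^{\mathsf s}_{d+1}$, spanned by graphs with no directed cycle, with a target, and with a source respectively. Willwacher \cite{Wi2} showed that the first has the same cohomology as $\GC_d$. Marko \v Zivkovi\'c gave another proof \cite{Z1} and extended the result to the other two \cite{Z2}. The second theorem of \cite{Me} realizes these isomorphisms through interpolating graph complexes, one for the oriented case and one for the targeted case. We use a different interpolating complex, which serves both cases.

\smallskip
{\bf Main Theorem 2.} {\em For every $d\in\Z$ there is a graph complex $\GC_{d,d+1}$ with explicit quasi-isomorphisms
$$
\GC_d\lon \GC_{d,d+1}\longleftarrow \GC^\la_{d+1},\qquad \la\in\{\oo,\mathsf t\}.
$$
There is also an explicit quasi-isomorphism $\GC^\la_{d+1}\to\GC_d$.}

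\subsection{Sourced-targeted graphs}
Put $\GC^{\mathsf{s\cdot t}}_{d+1}=\GC^{\mathsf s}_{d+1}\cap\GC^{\mathsf t}_{d+1}$ and $\GC^{\mathsf{s+t}}_{d+1}=\GC^{\mathsf s}_{d+1}+\GC^{\mathsf t}_{d+1}$.

\smallskip
{\bf Main Theorem 3.} {\em For every $d\in\Z$ the Mayer--Vietoris sequence breaks into short exact sequences}
$$
0\lon H^{\bu-1}(\GC^{\mathsf{s+t}}_{d+1})\lon H^\bu(\GC^{\mathsf{s\cdot t}}_{d+1})\lon H^\bu(\GC^{\mathsf t}_{d+1})\oplus H^\bu(\GC^{\mathsf s}_{d+1})\lon 0 .
$$

\subsection{Comparison with earlier proofs}
The proof of Main Theorem 2 in \cite{Me} passes through complexes with two types of vertices and two types of edges, whose differential inserts a series of corollas. A related construction in \cite{MWW} also respects Lie brackets, which we do not consider. The proofs in \cite{Z1,Z2} use a sum over spanning trees and chains of auxiliary complexes. Our complex is $\GC_d$ with coefficients in the cochains of the simplex on the vertex set. The new ingredient is the map (\ref{mu}), which replaces each solid edge by an odd derivative at its initial vertex. This formula accounts for all the signs, and a Mayer--Vietoris argument shows that it is a quasi-isomorphism for both values of $\la$ at once. One observation in that argument is borrowed from \cite[\S 6.2]{Me}: an edge joining a chosen set of targets to its complement contributes an acyclic factor.

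In \cite{Me}, Main Theorem 1 rests on the Koszulness of the properad of pseudo-Lie bialgebras \cite{G}, and Main Theorem 3 rests on Willwacher's lower bound for the degrees of $H^\bu(\GC_d)$. We assume neither result. What is needed of both comes from a single application of Kontsevich's path filtration, known from the work of Markl and Voronov \cite{MaVo}. Main Theorem 3 is then a comparison of degrees, in the spirit of an argument of \v Zivkovi\'c reported in \cite[\S 2.4]{Me}. We quote only the two standard facts stated in \S\ref{facts}.

\subsection{The structure of the paper}
Section 2 contains the definitions and two standard reductions, with proofs. Main Theorem 2 is proved in \S 3, Main Theorem 1 in \S 4, and Main Theorem 3 in \S 5.

\subsection{Some notation}
The ground field $\K$ has characteristic zero. Graphs are connected and have loop number $g=\#E-\#V+1\geq2$. All complexes are products over $g$ and all maps preserve $g$, so we fix $g$. Each complex is then finite-dimensional in each degree, and quasi-isomorphisms and vanishing of cohomology can be checked on associated graded complexes. To {\em filter by}\, a function of graphs means to use that the differential does not decrease it. Coinvariants of finite groups are exact, so on an associated graded complex we may label any part of a graph which its differential leaves unchanged.

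\section{\bf A reminder on graph complexes}

\subsection{Undirected graphs}
Attach to a graph $G$ graded commuting symbols: $\sy v$ of degree $d$ for each vertex, and $\sy e$ of degree $1-d$ for each edge with a chosen direction. Reversing the direction multiplies $\sy e$ by $(-1)^d$. An {\em orientation}\, of $G$ is the product of these symbols in some order. Let $\GC_d^\circ$ be spanned by graphs with an orientation and with all vertices at least trivalent, loops being allowed, modulo isomorphisms and the sign rules. The degree is $|G|=d(\#V-1)+(1-d)\#E$. Counting half-edges gives
\begin{equation}\label{count}
\#V\leq 2g-2,\quad\text{with equality exactly for trivalent graphs.}
\end{equation}

A {\em splitting}\, of a vertex $v$ replaces it by two vertices joined by a new edge $e':v'\to v''$, and distributes the half-edges at $v$ between them. The new graph $G'$ is oriented by giving $v''$ the symbol of $v$ and multiplying on the left by $\sy{v'}\sy{e'}$. Exchanging the roles of $v'$ and $v''$ does not change the result. The differential is $\delta G=\sum G'$, summed over unordered splittings with both new vertices at least trivalent. (Summing over ordered splittings gives an isomorphic complex.) The Kontsevich complex $\GC_d\subset\GC^\circ_d$ is spanned by graphs without loops. The following lemma is well known, cf.\ \cite[\S 3]{Wi1}.

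\subsubsection{\bf Lemma}\label{loops}
{\em The graphs with loops span an acyclic subcomplex $L$, and $\GC_d^\circ=\GC_d\oplus L$.}

\begin{proof}
For $d$ odd, graphs with loops vanish by symmetry. For $d$ even, graphs with parallel edges vanish, so $\delta$ never opens a loop and $L$ is a subcomplex. If $g=2$, both graphs with loops vanish. Let $g\geq3$, call a trivalent vertex with a loop a {\em bud}, and filter $L$ by the number of vertices which are not buds. The induced differential moves a loop from a vertex of valency $\geq4$ to a new bud attached to that vertex. Each loop can be moved independently of the others. So after labelling we get tensor products of acyclic two-term complexes, one for each loop.
\end{proof}

\subsection{Directed graphs}
A {\em source}\, is a vertex with no incoming edge, and a {\em target}\, is a vertex with no outgoing edge. The complex $\dGC_{d+1}$ is spanned by directed graphs without loops in which every vertex is at least bivalent, and every bivalent vertex is a source or a target. Orientations are products of symbols $[v]$ of degree $d+1$ and $[e]$ of degree $-d$. The degree is
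\begin{equation}\label{degree}
|\Ga|=(d+1)(\#V-1)-d\,\#E=\#V-1-dg .
\end{equation}
The differential is the sum of all ordered splittings which give a graph of the same kind. Again $v''$ inherits the symbol of $v$, and one multiplies on the left by $[v'][e']$. A bivalent vertex has no such splitting.

The subcomplexes $\GC^\oo_{d+1}\subset\GC^{\mathsf t}_{d+1}$ and $\GC^{\mathsf s}_{d+1}$ were defined in \S 1.3. Reversing all edges and multiplying by $(-1)^{(d+1)\#V}$ is an automorphism of $\dGC_{d+1}$ which exchanges $\GC^{\mathsf s}_{d+1}$ and $\GC^{\mathsf t}_{d+1}$. From now on $\la$ stands for $\oo$ or $\mathsf t$.

\subsection{Reduced complexes}
Graphs with a bivalent target span a subcomplex of $\GC^\la_{d+1}$. Denote the quotient by $\rGC^\la_{d+1}$. The next lemma is a version of the reductions in \cite{Z1} and \cite[\S 4]{Me}.

\subsubsection{\bf Lemma}\label{reduce}
{\em The projection $\GC^\la_{d+1}\to\rGC^\la_{d+1}$ is a quasi-isomorphism.}

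\begin{proof}
The vertices of valency $\geq3$ are joined by {\em zigzags}, that is, strings of edges with alternating directions. Call a zigzag {\em long}\, if it contains a bivalent target. Filter the kernel by the number of vertices of valency $\geq3$ plus the number of long zigzags. The induced differential lengthens a zigzag at one of its ends. A long zigzag supplies a target and lies on no directed cycle, so the condition $\la$ is not affected when it is replaced by another long zigzag. After labelling, each summand therefore has a tensor factor $Z$ spanned by the long zigzags between two given ends.

Let $x_l$ (resp.\ $y_l$) be the zigzag with $l$ edges whose first edge points away from (resp.\ towards) the first end. Then $Z$ has the basis $x_l$, $l\geq2$, and $y_l$, $l\geq3$, and $\delta x_l=\pm x_{l+1}\pm y_{l+1}$. So the elements $x_l$ and $\delta x_l$, $l\geq 2$, also form a basis, and $Z$ is acyclic.
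\end{proof}

Only two zigzags survive in the quotient. One is a single edge, called {\em solid}. The other is $u\stackrel{e_1}{\longleftarrow}w\stackrel{e_2}{\lon}v$, which we regard as a {\em dotted}\, edge $e$ from $u$ to $v$. Its symbol $\sy e:=[w][e_1][e_2]$ has the degree and the symmetry of an edge of $\GC_d$. Thus $\rGC^\la_{d+1}$ is spanned by at least trivalent graphs with solid and dotted edges. A loop is possible ($u=v$), but must be dotted. A target is now a vertex with no outgoing solid edge. For $\la=\mathsf t$ there must be a target, and for $\la=\oo$ there must be no directed cycle of solid edges.

The differential is $\delta_\bu+\delta'$. Here $\delta_\bu$ splits a vertex into two at least trivalent vertices joined by a solid edge. The remaining splittings create a bivalent source at the initial end of a solid edge, so $\delta'$ is the odd derivation $[e]\mapsto\sy e$.

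Following \cite[\S 3.3]{Me}, define $\GC_d^{\mathsf T}$ as the quotient of $\rGC^\oo_{d+1}$ by $N+\delta N$, where $N$ is the span of the graphs with a vertex of valency $\geq4$.

\subsection{Two standard facts}\label{facts}
For a finite set $A$ with $\#A\geq2$, let $\cT(A)$ be spanned by rooted trees with set of leaves $A$ in which every vertex has at least two inputs. Trees are oriented by ordering their internal edges, and the differential splits vertices.
\begin{itemize}
\item[(A)] The cohomology of $\cT(A)$ is concentrated in binary trees, that is, in trees with $\#A-1$ vertices. This is the Koszulness of the Lie operad \cite{GK}.
\item[(B)] The map $\GC_{d+1}\to\dGC_{d+1}$, which sums over all directions of edges with suitable signs and normalization, is a quasi-isomorphism \cite[Appendix K]{Wi1}; see also \cite[Theorem 1.1]{Z2}.
\end{itemize}
Fact (A) is used only in \S 4, and fact (B) only in \S 5.

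\section{\bf A graph complex interpolating between $\GC_d$ and $\GC^\la_{d+1}$}

\subsection{Graphs with marked vertices}
For a graph $G$, let $\La(G)$ be the exterior algebra on degree $1$ generators $\eta_v$, $v\in V(G)$, and let $\La^+(G)$ be its part of positive degree. A monomial is thought of as a set of marked vertices. Put $\sigma=\sum_v\eta_v$ and $\p_v=\p/\p\eta_v$. As operators,
\begin{equation}\label{cliff}
\sigma\p_v+\p_v\sigma=1 .
\end{equation}
Hence $(\La(G),\sigma)$ is acyclic, and the cohomology of $(\La^+(G),\sigma)$ is spanned by $\sigma$. For a splitting $G'$ of a vertex $v$, let $\pi^*:\La(G)\to\La(G')$ be the algebra map which sends $\eta_v$ to $\eta_{v'}+\eta_{v''}$ and fixes the other generators. Note that $\pi^*\sigma=\sigma$.

Let $\GC_{d,d+1}$ be spanned by expressions $\omega G$, where $G$ is an at least trivalent graph with an orientation as in \S 2.1, loops being allowed, and $\omega\in\La^+(G)$. These are taken modulo isomorphisms acting on both factors. The degree is $|G|+|\omega|-1$, and
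\begin{equation}\label{diff}
\delta(\omega G)=(\sigma\omega)\,G-(-1)^{|\omega|}\sum_{G'}\pi^*(\omega)\,G',
\end{equation}
where $G'$ runs over the same splittings as in $\GC_d^\circ$. The two terms anticommute because $\pi^*\sigma=\sigma$, and the first squares to zero. So does the second: double splittings cancel in pairs as in $\GC_d^\circ$, since the pull-back of $\omega$ depends only on the composite contraction.

\subsubsection{\bf Lemma}\label{F}
{\em The map $F:\GC_d^\circ\to\GC_{d,d+1}$, $G\mapsto\sigma G$, is a quasi-isomorphism.}

\begin{proof}
It commutes with the differentials by (\ref{diff}). After filtering by the number of vertices and labelling $G$, it becomes the inclusion of $\K\sigma$ into $(\La^+(G),\sigma)$.
\end{proof}

\subsection{Marking the targets}
Introduce a symbol $\xi_e$ of degree $-1$ for each solid edge, and factor the symbols of a graph in $\rGC^\la_{d+1}$ as
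$$
[v]=\sy v\,\eta_v,\qquad [e]=\xi_e\,\sy e .
$$
Up to sign, a generator then takes the form $\Ga=\xi_{e_1}\cdots\xi_{e_m}\,\Omega\,G$. Here $e_1,\dots,e_m$ are the solid edges, $\Omega$ is the product of all the $\eta_v$, and $G$ is the underlying undirected graph with an orientation. In this notation $\delta'=\sum_e\p/\p\xi_e$. Let $t_i$ be the initial vertex of $e_i$, and define a map of degree zero
\begin{equation}\label{mu}
\mu:\rGC^\la_{d+1}\lon\GC_{d,d+1},\qquad
\mu(\xi_{e_1}\cdots\xi_{e_m}\,\Omega\,G)=(\p_{t_1}\cdots\p_{t_m}\Omega)\,G .
\end{equation}
Thus $\mu(\Ga)=0$ if some vertex has two outgoing solid edges. Otherwise $\mu(\Ga)$ is $\pm G$ with the targets of $\Ga$ marked. For either $\la$ there is at least one target.

\subsubsection{\bf Lemma}\label{chain}
{\em The map $\mu$ commutes with the differentials.}

\begin{proof}
Write $\mu(\Ga)=\omega G$ as in (\ref{mu}). From (\ref{cliff}) and $\sigma\Omega=0$ we get
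$$
(\sigma\omega)\,G=\sum_i(-1)^{i-1}(\p_{t_1}\cdots\widehat{\p_{t_i}}\cdots\p_{t_m}\Omega)\,G=\mu(\delta'\Ga).
$$

Next take an ordered splitting of a vertex $v$. Since $[v'][e']=-\xi_{e'}\eta_{v'}\sy{v'}\sy{e'}$, the corresponding term of $\delta_\bu\Ga$ is
$$
-(-1)^{|\omega|}\,\xi_{e_1}\cdots\xi_{e_m}\,\xi_{e'}\,\eta_{v'}\Omega\,G',
$$
with $\eta_v$ renamed $\eta_{v''}$ in $\Omega$. Under $\mu$ the factor $\xi_{e'}$ becomes $\p_{v'}$ and cancels $\eta_{v'}$. If one of $e_1,\dots,e_m$ now starts at $v'$, the result is zero. Otherwise it is $-(-1)^{|\omega|}\omega\,G'$, with $\eta_v$ renamed $\eta_{v''}$ in $\omega$.

If $\omega=0$, all these terms vanish. If $\omega\neq 0$, add the two orderings of one unordered splitting. There are two cases.
\begin{itemize}
\item[(i)] The vertex $v$ has one outgoing solid edge. Then $\omega$ does not contain $\eta_v$, and exactly one ordering contributes.
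\item[(ii)] The vertex $v$ is a target. Then $\omega$ contains $\eta_v$, and both orderings contribute, which replaces $\eta_v$ by $\eta_{v'}+\eta_{v''}$.
\end{itemize}
In both cases the sum is $-(-1)^{|\omega|}\pi^*(\omega)\,G'$, as in (\ref{diff}).
\end{proof}

\subsubsection{\bf Proposition}\label{quasi}
{\em The map $\mu$ is a quasi-isomorphism.}

\begin{proof}
Filter by the number of vertices of the underlying graph $G$, and label $G$. Let $C$ be the complex, with differential $\delta'$, spanned by all ways of making some edges of $G$ solid and directed subject to the condition $\la$. We must show that $\mu:C\to(\La^+(G),\sigma)$ is a quasi-isomorphism.

For a nonempty set $S\subset V(G)$, let $C_S\subset C$ be spanned by the graphs in which all vertices of $S$ are targets. Let $\La_S\subset\La^+(G)$ be spanned by the monomials containing all $\eta_v$, $v\in S$. These are subcomplexes, and $\mu(C_S)\subset\La_S$. We claim that $\mu:C_S\to\La_S$ is a quasi-isomorphism.

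If $S=V(G)$, both sides are one-dimensional and $\mu$ is an isomorphism. Otherwise, as $G$ is connected, some edge $e$ joins a vertex $u\notin S$ to a vertex of $S$. In $C_S$ this edge is either dotted, or solid and directed into $S$. Both choices are allowed whatever the other edges are: the vertices of $S$ remain targets, and an edge ending at a target lies on no directed cycle. So multiplication by $\xi_e$ is a contracting homotopy of $C_S$. By (\ref{cliff}), $\p_u$ is a contracting homotopy of $\La_S$. This proves the claim.

Each $C_S$ is spanned by a subset of the basis of $C$, and $C_S\cap C_{S'}=C_{S\cup S'}$. Hence for any nonempty sets $S_1,\dots,S_r$ there is an exact sequence
$$
0\lon\sum_{i<r}C_{S_i\cup S_r}\lon\Big(\sum_{i<r}C_{S_i}\Big)\oplus C_{S_r}\lon\sum_{i\leq r}C_{S_i}\lon0,
$$
and the same holds for the $\La_S$. By induction on $r$ and the five lemma, $\mu:\sum_i C_{S_i}\to\sum_i\La_{S_i}$ is always a quasi-isomorphism. Take for the $S_i$ all one-element sets. The two sums are then $C$ and $\La^+(G)$.
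\end{proof}

\subsection{Proof of Main Theorem 2}
By Lemmas \ref{loops}, \ref{reduce}, \ref{F} and Proposition \ref{quasi}, all the arrows in
$$
\GC_d\lon\GC_d^\circ\stackrel{F}{\lon}\GC_{d,d+1}\stackrel{\mu}{\longleftarrow}\rGC^\la_{d+1}\longleftarrow\GC^\la_{d+1}
$$
are quasi-isomorphisms. This proves the first statement.

Define $R:\GC_{d,d+1}\to\GC_d^\circ$ to be zero on graphs with two or more marks, and put
$$
R(\eta_vG)=\frac{\mathrm{val}(v)-2}{2g-2}\,G,
$$
where $\mathrm{val}(v)$ is the valency of $v$. The numbers $\mathrm{val}(v)-2$ are additive under splitting, so $R$ commutes with the differentials. Their sum is $2g-2$, so $RF=\mathrm{id}$ and $R$ is a quasi-isomorphism. Composing $R\mu$ with the projections of Lemmas \ref{reduce} and \ref{loops} gives a quasi-isomorphism $\GC^\la_{d+1}\to\GC_d$. \hfill$\square$

\smallskip
The weights $\mathrm{val}(v)-2$ are taken from \cite{Z1}. For $\la=\oo$ the map $R\mu$ is supported on graphs whose solid edges form a spanning tree directed towards a root. Up to normalization and conventions, it is the transpose of \v Zivkovi\'c's map.

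\section{\bf The purely trivalent model}

\subsection{The path filtration}
In this subsection and the next, a dotted edge is again regarded as a bivalent source with its two edges. Call an edge of a graph in $\GC^\oo_{d+1}$ {\em thin}\, if it is the only outgoing edge of its initial vertex, or the only incoming edge of its terminal vertex. Call a splitting thin if its new edge is thin. The following filtration is adapted from \cite{MaVo}.

\subsubsection{\bf Lemma}\label{path}
{\em Let $a(\Ga)$ be the total number of sources and targets of $\Ga$, and let $p(\Ga)$ be the number of directed paths from a source to a target. Thin splittings preserve the pair $(a,-p)$. All other splittings increase it in the lexicographic order.}

\begin{proof}
Suppose $e'$ is the only outgoing edge of $v'$. Then $v'$ has at least two incoming edges. None of $v$, $v'$, $v''$ is a source, $v'$ is not a target, and $v''$ is a target exactly when $v$ is. Every path which enters $v$ lifts uniquely to the split graph. So $a$ and $p$ are preserved. The other thin case is symmetric.

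Suppose $e'$ is not thin. Then $v'$ has another outgoing edge $f$ and $v''$ has another incoming edge $h$. So $v$ is neither a source nor a target, and $a$ does not decrease. If $a$ is unchanged, the two graphs have the same sources and targets, and contracting $e'$ is injective on paths from sources to targets. Since $\Ga$ has no directed cycles, one of its paths from a source to a target runs through $h$ and then $f$. This path does not lift, so $p$ decreases.
\end{proof}

Filter $\GC^\oo_{d+1}$ by $(a,-p)$. The induced differential $\delta_0$ is the sum of the thin splittings.

Let $e:u\to v$ be the only outgoing edge of $u$. No other edge joins $u$ and $v$, and contracting $e$ creates no directed cycle. The merged vertex has the outgoing edges of $v$ and at least two incoming edges, because $u$ has at least two. None of these incoming edges was the only incoming edge of $u$ or of $v$. So the contracted graph is again a generator of $\GC^\oo_{d+1}$, and each remaining edge is thin in it exactly when it was thin before. The other thin case is symmetric.

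Contracting all thin edges of $\Ga$ therefore gives a graph $K$ with no thin edges, and $\delta_0$ does not change $K$. Once $K$ is labelled, its summand in the associated graded complex is, up to a shift,
\begin{equation}\label{tensor}
\bigotimes_{v\in V(K)}\cT_v ,
\end{equation}
where $\cT_v$ is spanned by the trees obtained from the vertex $v$ by repeated thin splittings. Call a vertex a {\em merge}, a {\em fork}\, or a {\em hub}\, if its numbers of incoming and outgoing edges are $(\geq2,1)$, $(1,\geq2)$ or $(\geq2,\geq2)$ respectively. Each vertex of $K$ is a source, a target or a hub.

\subsubsection{\bf Lemma}\label{trees}
{\em If $v$ is a source or a target with set of edges $A$, then $\cT_v\simeq\cT(A)$ up to a shift. If $v$ is a hub, then $\cT_v$ is acyclic.}

\begin{proof}
The thin splittings of a target are of the form merge $\to$ target, and those of a merge are of the form merge $\to$ merge. So from a target one obtains exactly the rooted trees of \S\ref{facts}. Each internal edge $e$, with initial vertex $u$, carries the odd symbol $[u][e]$, so the signs agree as well. The case of a source follows by reversing the edges.

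A thin splitting of a fork gives two forks. A thin splitting of a hub has one of the forms
$$
\text{merge}\to\text{hub},\qquad\text{hub}\to\text{fork},\qquad\text{merge}\to\text{fork}.
$$
So if $v$ is a hub, each tree in $\cT_v$ has a unique {\em centre}, which is either a hub or an internal edge from a merge to a fork. The vertices before the centre are merges, and those after it are forks. The trees with a central edge span a subcomplex. The third form of splitting maps the trees with a hub bijectively onto these, up to signs; the inverse contracts the central edge. Thus $\cT_v$ is the cone of an isomorphism.
\end{proof}

\subsection{Two vanishing results}
Part (i) below can also be read off from \cite[\S 3.2]{Me}, where the Koszulness of Lie bialgebras is used. Part (ii) is the step for which \cite{Me} appeals to \cite{G}.

\subsubsection{\bf Proposition}\label{vanish}
{\em {\rm (i)} The cohomology of $\GC^\oo_{d+1}$ vanishes in the degrees of graphs with fewer than $2g$ vertices.

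{\rm (ii)} The cohomology of $(\rGC^\oo_{d+1},\delta_\bu)$ is concentrated in trivalent graphs with solid and dotted edges.}

\begin{proof}
(i) By (\ref{tensor}), Lemma \ref{trees} and fact (A), the cohomology of $\delta_0$ is concentrated in graphs whose sources and targets are bivalent and whose other vertices are trivalent. For such a graph $2\#E=3\#V-a$, so $\#V=2g-2+a$. There is at least one source and at least one target, so $\#V\geq2g$.

(ii) Use the same filtration. We now discard graphs with a bivalent target, and splittings which create a bivalent vertex. This does not affect the factors of hubs in (\ref{tensor}). In $\cT(A)$ only the root can be bivalent; let $\cT'(A)$ be the subcomplex of trees in which it is. The factor of a target becomes $\cT(A)/\cT'(A)$, and the factor of a source becomes $\cT'(A)\oplus\cT(A)/\cT'(A)$.

Removing the root shows that $\cT'(A)$ is, up to shifts, the sum of the complexes $\cT(B)\otimes\cT(B')$ over the partitions of $A$ into two nonempty parts, where $\cT(B)=\K$ if $\#B=1$. By (A), its cohomology is concentrated in binary trees, which have $\#A-1$ vertices. The long exact sequence then shows that $\cT(A)/\cT'(A)$ has no cohomology in trees with fewer than $\#A-2$ vertices. A tree with a root of valency $\geq3$ has at most $\#A-2$ vertices, with equality exactly when all its vertices are trivalent.

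So in every factor the cohomology is concentrated in trees all of whose vertices, other than a bivalent source, are trivalent. The differential $\delta_\bu$ preserves the number of dotted edges. When this number is fixed, the trivalent graphs are exactly those of top degree, by (\ref{count}). The claim follows.
\end{proof}

\subsection{Proof of Main Theorem 1}
Since $\delta'N\subset N$, we have $N+\delta N=N+\delta_\bu N$. Hence $\GC_d^{\mathsf T}$ is the span of the trivalent graphs modulo $\delta_\bu$-boundaries. By Proposition \ref{vanish}(ii), this is the whole cohomology of $(\rGC^\oo_{d+1},\delta_\bu)$. Filtering by the number of dotted edges, we see that the projection $\rGC^\oo_{d+1}\to\GC^{\mathsf T}_d$ is a quasi-isomorphism. Finally, $H^\bu(\rGC^\oo_{d+1})\simeq H^\bu(\GC_d)$ by \S 3.3. \hfill$\square$

\section{\bf The sourced-targeted complex}

\subsection{Proof of Main Theorem 3}
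By (\ref{degree}), a directed graph with $2g$ vertices has degree $k_g:=(2-d)g-1$. Main Theorem 2 and reversal of edges show that $\GC^{\mathsf s}_{d+1}$, $\GC^{\mathsf t}_{d+1}$ and $\GC^\oo_{d+1}$ have isomorphic cohomology in each loop number $g$. So Proposition \ref{vanish}(i) gives
\begin{equation}\label{low}
H^k(\GC^{\mathsf t}_{d+1})=H^k(\GC^{\mathsf s}_{d+1})=0\qquad\text{for }k<k_g .
\end{equation}

By (\ref{count}), a directed graph with at least $2g-1$ vertices has a bivalent vertex, and this vertex is a source or a target. So $\GC^{\mathsf{s+t}}_{d+1}$ coincides with $\dGC_{d+1}$ in degrees $\geq k_g-1$. The complex $\GC_{d+1}$ is zero in these degrees, again by (\ref{count}). Fact (B) now gives
\begin{equation}\label{high}
H^k(\GC^{\mathsf{s+t}}_{d+1})=H^k(\dGC_{d+1})=H^k(\GC_{d+1})=0\qquad\text{for }k\geq k_g .
\end{equation}

By (\ref{low}) and (\ref{high}), the map $H^k(\GC^{\mathsf t}_{d+1})\oplus H^k(\GC^{\mathsf s}_{d+1})\to H^k(\GC^{\mathsf{s+t}}_{d+1})$ is zero for all $k$ and all $g$. Hence the long exact sequence of
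$$
0\lon\GC^{\mathsf{s\cdot t}}_{d+1}\lon\GC^{\mathsf t}_{d+1}\oplus\GC^{\mathsf s}_{d+1}\lon\GC^{\mathsf{s+t}}_{d+1}\lon0
$$
breaks into the required short exact sequences. \hfill$\square$

\subsection{The case $d=2$}
Here $k_g=-1$ for all $g$. So (\ref{high}) and Main Theorems 2 and 3 give
$$
H^k(\GC_3^{\mathsf{s\cdot t}})\simeq H^k(\GC_2)\oplus H^k(\GC_2)\qquad\text{for all }k\geq0,
$$
which includes the cases $k=0,1$ stated in \cite{Me}.

\end{document}
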